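\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathrm D}
\newcommand{\be}{\mathbf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\wI}{{\textstyle\bigwedge^p}\cI(1)}
\renewcommand{\emptyset}{\varnothing}
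\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\supp}{supp}

\title{Torus orbit closures and the interlace polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur, Larson, and Spink recovered the interlace polynomial of a delta-matroid from a $K$-class on the maximal orthogonal Grassmannian. Their class is not always that of a torus orbit closure, and they expected their formula to fail for some orbit closures. We prove that it holds for all of them, and that it comes from a linear resolution. We also settle the other two cases that they asked about, including that of even delta-matroids. The main tool is a Gallai--Edmonds decomposition of the tangent cones of a delta-matroid polytope.
\end{abstract}

\maketitle

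\section{Introduction}

Write $\be_S\in\ZZ^n$ for the indicator vector of $S\subseteq[n]=\{1,\dots,n\}$. We view a \emph{delta-matroid} on $[n]$ as a nonempty family $\D$ of subsets, called \emph{feasible}, such that every edge of $P(\D)=\operatorname{conv}\{\be_B:B\in\D\}$ is parallel to a root $\be_i$ or $\be_i\pm\be_j$. Equivalently, $\D$ satisfies the exchange axiom: for $A,B\in\D$ and $i\in A\sd B$ there is $j\in A\sd B$, possibly equal to $i$, with $A\sd\{i,j\}\in\D$. It is \emph{strong} if $j$ can always be chosen so that also $B\sd\{i,j\}\in\D$. It is \emph{even} if all feasible sets have the same parity. Even delta-matroids are strong \cite{Wen}.

\begin{defn}
Let $d_\D(S)=\min_{B\in\D}|S\sd B|$. The \emph{interlace polynomial} of $\D$ is $\Int_\D(v)=\sum_{S\subseteq[n]}v^{d_\D(S)}$.
\end{defn}

Let $\kk$ be an algebraically closed field of any characteristic. The torus $T=(\kk^*)^n$ acts on the maximal orthogonal Grassmannian $\OGr=\OGr(n;2n+1)$. A point $L\in\OGr$ \emph{realizes} the delta-matroid that indexes its nonzero spinor coordinates. Let $\cI$ be the tautological subbundle and $\cO(1)$ the ample generator of the Picard group. The flag variety $\operatorname{OFl}(1,n;2n+1)=\PP(\cI)$ has projections $\pi_n$ to $\OGr$ and $\pi_1$ to $\PP^{2n}$. Let $u\in K(\PP^{2n})$ be the class of a hyperplane.

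Following the work of Fink and Speyer on the Tutte polynomial \cite{FS}, Eur, Larson, and Spink attached a class $y(\D)\in K(\OGr)$ to each delta-matroid and proved in \cite[Theorem A]{ELS} that
\[
\pi_{1*}\pi_n^*\big(y(\D)\cdot[\cO(1)]\big)=u\cdot\Int_\D(u-1).
\]
For matroids, the analogous class is the structure sheaf of the torus orbit closure of any realization. For delta-matroids this fails. The class $y(\D)$ is built from the lattice points $C_B$ of the tangent cones of $P(\D)$, whereas the charts of an orbit closure are given by the smaller semigroups
\[
\Gamma_B=\ZZ_{\ge0}\{\be_A-\be_B:A\in\D\}\subseteq C_B\qquad(B\in\D).
\]
These semigroups define a second class $o(\D)$, written $[\cO_{\overline{T\cdot\D}}]$ in \cite{ELS}, which equals $[\cO_{\overline{T\cdot L}}]$ whenever $L$ realizes $\D$. The corresponding formula
\begin{equation}\tag{$*$}\label{star}
\pi_{1*}\pi_n^*\big(o(\D)\cdot[\cO(1)]\big)=u\cdot\Int_\D(u-1)
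\end{equation}
is false for a non-realizable delta-matroid on four elements \cite[Example 5.2]{ELS}. Eur, Larson, and Spink asked whether \eqref{star} holds under each of three hypotheses, and they expected a realizable counterexample \cite[Question 5.3]{ELS}. We show that all three answers are positive.

\begin{maintheorem}\label{thm:A}
The formula \eqref{star} holds if $\D$ is realizable, if $\D$ is strong (in particular, if it is even), or if $P(\D)$ is very ample with respect to the lattice affinely generated by its vertices.
\end{maintheorem}

In the realizable case we lift the formula from $K$-theory to sheaves. The orbit closures below need not be normal \cite[Example 5.4]{ELS}.

\begin{maintheorem}\label{thm:B}
Let $L\in\OGr$ realize $\D$, and let $Y=\overline{T\cdot L}$. For every $p$, we have $H^i(Y,\wI)=0$ for $i>0$, and $H^0(Y,\wI)$ has character $\sum_{d_\D(S)=p}T^{\be_S}$. Moreover, $R^i\pi_{1*}\pi_n^*\cO_Y(1)=0$ for $i>0$, and there is an exact sequence
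\[
0\to\cO_{\PP^{2n}}(-n-1)^{\oplus h_{n+1}}\to\cdots\to\cO_{\PP^{2n}}(-1)^{\oplus h_1}\to\cO_{\PP^{2n}}^{\oplus h_0}\to\pi_{1*}\pi_n^*\cO_Y(1)\to0
\]
in which $\sum_p h_pv^p=(1+v)\Int_\D(v)$.
\end{maintheorem}

The failure of \eqref{star} in general can be repaired. We define a semigroup $\hG_B$ between $\Gamma_B$ and $C_B$, the \emph{parity closure}, and a class $\widehat o(\D)$ built from it. This class extends the structure sheaves of orbit closures to all delta-matroids and always computes the interlace polynomial.

\begin{maintheorem}\label{thm:C}
For every delta-matroid $\D$, the class $\widehat o(\D)\in K_T(\OGr)$ satisfies
\[
\sum_p\chi^T\big(\OGr,\widehat o(\D)\cdot[\wI]\big)v^p=\sum_{S\subseteq[n]}v^{d_\D(S)}T^{\be_S}
\]
and $\pi_{1*}\pi_n^*(\widehat o(\D)\cdot[\cO(1)])=u\cdot\Int_\D(u-1)$. Under each hypothesis of Theorem~\ref{thm:A}, we have $\widehat o(\D)=o(\D)$.
\end{maintheorem}

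Strong delta-matroids form the largest class on which \eqref{star} holds that is closed under twisting, restriction, and adding an edge (Proposition~\ref{prop:sharp}). We do not characterize the individual delta-matroids that satisfy \eqref{star}; see Question~\ref{q}.

To prove the theorems, we cut $C_B\setminus\hG_B$ into pieces, each of which is a product with a ``critical'' factor, and show that critical factors contribute nothing for reasons of parity. The decomposition adapts the theorems of Tutte and Gallai--Edmonds on matchings \cite{LP}. Related structure theorems are known for jump systems \cite{Lov} and for packings by edges and hypomatchable graphs \cite{CHP}. When $\D$ is even, $\kk[\Gamma_B]$ is the edge ring of a graph, and its normalization is described in \cite{OH}. Our computation for $C_B$ uses the cone flipping of \cite{FS,DES}. Vanishing theorems for tautological bundles in type A, where the orbit closures are normal, appear in \cite{BF,Eur,Liu}.

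Section~\ref{sec:2} defines the parity closure, and Section~\ref{sec:3} constructs the decomposition. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:4}, and Theorem~\ref{thm:B} in Section~\ref{sec:5}. Section~\ref{sec:6} discusses sharpness.

\section{Parity closures of delta-matroids}\label{sec:2}

We give the monomial $x^m$ on $T$ degree $m$, and put $\Hilb(M)=\sum_{m\in M}T^m$ for $M\subseteq\ZZ^n$. This is the convention of \cite{ELS} with each $T_i$ inverted. Every set to which we apply $\Hilb$ is either a pointed affine semigroup or a subset of a pointed cone defined by finitely many inequalities and congruences, so its series is a rational function.

\subsection{Localization}

The fixed points of $\OGr$ are indexed by the subsets $B\subseteq[n]$. The one indexed by $B$ has an affine chart $U_B$ whose coordinates have degrees
\[
\mathcal T_B=\{\be_A-\be_B:1\le|A\sd B|\le2\}.
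\]
A tuple $(f_B)$ of Laurent polynomials is a class in $K_T(\OGr)$ if and only if $f_B\equiv f_A$ modulo $1-T^{\be_A-\be_B}$ whenever $1\le|A\sd B|\le 2$ \cite[Theorem 2.1]{ELS}.

Linearize $\cO(1)$ so that it has a generator of degree $\be_B$ on $U_B$. On this chart $\cI$ is free, with generators of degrees $-\be_i$ for $i\in B$ and $\be_i$ for $i\notin B$. Hence $\wI$ has one generator of degree $\be_S$ for each $S$ with $|S\sd B|=p$. Set
\[
\lambda_B=\sum_Sv^{|S\sd B|}T^{\be_S}=\prod_{i\in B}(T_i+v)\prod_{i\notin B}(1+vT_i).
\]
For a family $M=(M_B)_{B\in\D}$ of subsets of $\ZZ^n$, define
\[
[M]_B=\Hilb(M_B)\prod_{a\in\mathcal T_B}(1-T^a)\qquad\text{and}\qquad\Phi(M)=\sum_{B\in\D}\lambda_B\Hilb(M_B),
\]
with $[M]_B=0$ for $B\notin\D$. Thus $y(\D)=[C]$ and $o(\D)=[\Gamma]$. If $[M]$ lies in $K_T(\OGr)$, the localization formula gives
\begin{equation}\label{eq:loc}
\Phi(M)=\sum_p\chi^T\big(\OGr,[M]\cdot[\wI]\big)v^p.
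\end{equation}

\subsection{The parity closure}

We identify a face of $P(\D)$ with its family of feasible sets, which is again a delta-matroid. For a \emph{sign vector} $\alpha\in\{0,\pm1\}^n$, let $\alpha^+$, $\alpha^-$, and $Z(\alpha)$ be the sets where $\alpha$ is $1$, $-1$, and $0$. Write $\beta\le\alpha$ if $\beta$ is obtained from $\alpha$ by changing some entries to $0$. Let $F_\alpha$ be the face on which $\alpha$ is minimized, and let $\cU_B=\{\alpha:B\in F_\alpha\}$. Since the edges of $P(\D)$ are roots,
\[
C_B=\{b\in\ZZ^n:\alpha\cdot b\ge0\text{ for all }\alpha\in\cU_B\}.
\]

Each edge of $F_\alpha$ is a root orthogonal to $\alpha$, so it is supported in $Z(\alpha)$ or in $\supp\alpha$. Form the graph on $Z(\alpha)$ in which $i$ and $j$ are adjacent if $F_\alpha$ has an edge parallel to $\be_i\pm\be_j$. A polytope is a product if each of its edges is parallel to one of two complementary subspaces. Hence $F_\alpha$ is the direct sum of a delta-matroid on $\supp\alpha$ and delta-matroids on the components of this graph.

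\begin{defn}
A \emph{block} of $\alpha$ is a component $K$ of this graph such that $F_\alpha$ has no edge parallel to $\be_i$ with $i\in K$. We call $\D$ \emph{connected even} if its ground set is a block of $0$.
\end{defn}

For $K\subseteq Z(\alpha)$, the parity of $|A\cap K|$ is constant on $A\in F_\alpha$ if and only if $K$ is a union of blocks. The summand of $F_\alpha$ on a block is connected even. Write $b(K)=\sum_{i\in K}b_i$, and call a block $K$ \emph{odd} for $b$ if $b(K)$ is odd.

\begin{defn}
For $b\in\ZZ^n$ and $B\in\D$, put
\[
\delta_\alpha(b)=\#\{\text{blocks of $\alpha$ that are odd for $b$}\}-\alpha\cdot b,\qquad\df_B(b)=\max_{\alpha\in\cU_B}\delta_\alpha(b).
\]
The \emph{parity closure} is $\hG_B=\{b:\df_B(b)=0\}$, and $\widehat o(\D)=[\hG]$. We call $\D$ \emph{saturated} if $\Gamma_B=\hG_B$ for all $B\in\D$.
\end{defn}

We have $\df_B\ge\delta_0\ge0$. The functions $\delta_\alpha$ and $\df_B$ are subadditive and are at most $1$ on each $\pm\be_i$. In particular, $\hG_B$ is a subsemigroup of $C_B$.

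\begin{lem}\label{lem:basic}
We have $\Gamma_B\subseteq\hG_B$. Moreover, let $F$ be a face containing $B$, and put $a_F=\sum_{A\in F}(\be_A-\be_B)$. For each $b$ and all $N\gg0$,
\[
\df_B(b+Na_F)=\max\{\delta_\alpha(b):F\subseteq F_\alpha\},
\]
which does not depend on the choice of $B\in F$.
\end{lem}

\begin{proof}
Let $\alpha\in\cU_B$ and $A\in\D$. Walk from $A$ to some $A'\in F_\alpha$ along edges that decrease $\alpha$. Then $\be_A-\be_{A'}$ is a sum of roots $a$ with $\alpha\cdot a\ge1$. Such a root has at most one nonzero entry in $Z(\alpha)$, so $\delta_\alpha(a)\le0$. Since $\delta_\alpha(\be_{A'}-\be_B)=0$, we get $\delta_\alpha(\be_A-\be_B)\le0$.

For the second claim, $\delta_\alpha(b+Na_F)$ equals $\delta_\alpha(b)$ if $F\subseteq F_\alpha$, and tends to $-\infty$ for all other $\alpha\in\cU_B$.
\end{proof}

\begin{prop}\label{prop:class}
The tuple $\widehat o(\D)$ lies in $K_T(\OGr)$.
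\end{prop}

\begin{proof}
We argue as in \cite{FS}. As a submodule of $\kk[C_B]$, the ring $\kk[\hG_B]$ is finite over the polynomial ring on the edge vectors at $B$. So $\Hilb(\hG_B)$ has denominator dividing the product of $1-T^a$ over these edge vectors, and $\widehat o(\D)_B$ is a Laurent polynomial.

Let $a=\be_A-\be_B\in\mathcal T_B$. If $\{A,B\}$ is not an edge of $P(\D)$, then both $\widehat o(\D)_A$ and $\widehat o(\D)_B$ are divisible by $1-T^a$. If it is an edge, then $(1-T^a)\Hilb(\hG_B)$ enumerates a set of representatives for $(\hG_B+\ZZ a)/\ZZ a$. The set $\hG_B+\ZZ a$ equals $\hG_A+\ZZ a$ by Lemma~\ref{lem:basic}. The reflection in $a$ carries $\mathcal T_B\setminus\{a\}$ to $\mathcal T_A\setminus\{-a\}$ and is the identity modulo $\ZZ a$. So the two entries agree modulo $1-T^a$.
\end{proof}

\section{The Gallai--Edmonds decomposition}\label{sec:3}

In this section we partition $C_B$ and deduce that the delta-matroids in Theorem~\ref{thm:A} are saturated.

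\begin{defn}
Let $\D$ be connected even on a set $K$, and let $B\in\D$. The set $\Cr_B(\D)$ of \emph{critical} vectors consists of the $b\in\ZZ^K$ such that $b(K)$ is odd and $\delta_\alpha(b)<0$ for all nonzero $\alpha\in\cU_B$.
\end{defn}

The \emph{twist} of $\D$ by $B$ is $\{A\sd B:A\in\D\}$. Twisting changes the signs of the coordinates in $B$ and preserves all of our notions. So in the proofs of this section we assume that $B=\emptyset$ and omit it from the notation.

\subsection{Restrictions}

Assume that $\emptyset\in\D$. The edges at $\emptyset$ lead to feasible sets of size at most two. Hence $\alpha\in\cU$ if and only if no element of $\alpha^-$ is a feasible singleton and every feasible pair meeting $\alpha^-$ has its other element in $\alpha^+$. Let $\D|Z=\{A\in\D:A\subseteq Z\}$. For $\alpha\in\cU$, the summand of $F_\alpha$ on $Z(\alpha)$ is $\D|Z(\alpha)$. If $\D$ is even, the blocks of $\alpha$ cover $Z(\alpha)$, so that
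\begin{equation}\label{eq:parity}
\delta_\alpha(b)\equiv b([n])\pmod 2.
\end{equation}

\begin{lem}\label{lem:res}
Let $\alpha\in\cU$.
\begin{enumerate}
\item If $b$ is supported on $Z$, then $\delta_\alpha(b)\le\delta^{\D|Z}_{\alpha|_Z}(b)$. In particular, $\hG(\D|Z)\subseteq\hG$.
\item If $Z=Z(\alpha)$ and $\beta\in\cU(\D|Z)$, then $\alpha+\beta\in\cU$ and $\delta_{\alpha+\beta}(b)=\delta_\beta^{\D|Z}(b|_Z)-\alpha\cdot b$ for all $b$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), a block of $\alpha$ meets $Z$ in a union of blocks of $\alpha|_Z$, and if it is odd then one of these is odd. For (2), the description of $\cU$ shows that $\alpha+\beta\in\cU$, and $\alpha+\beta$ has the same blocks as $\beta$.
\end{proof}

For a block $K$ of some $\alpha\in\cU$, define
\[
N(K)=\{a\notin K:J\cup\{a\}\in\D\text{ for some }J\subseteq K\text{ of odd size}\}.
\]

\begin{lem}\label{lem:nbr}
Let $K$ be a block of $\alpha\in\cU$.
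\begin{enumerate}
\item We have $N(K)\subseteq\alpha^+$. If $\beta\in\cU$ and $\beta\le\alpha$, then $K$ is a block of $\beta$ if and only if $N(K)\subseteq\beta^+$.
\item If $c\in\Cr(\D|K)$, then $c\pm\be_i\in\hG(\D|K)$ for $i\in K$, and $c+\be_a\in\hG$ for $a\in N(K)$. In particular, $c\in C$ and $\df(c)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $J\cup\{a\}$ be as in the definition of $N(K)$. Then $\alpha_a=\alpha\cdot\be_{J\cup\{a\}}\ge0$, and $\alpha_a\ne0$ because $K$ is a block. The same argument gives the ``only if'' statement.

Suppose that $K$ is not a block of $\beta$. Since $\D|K$ is connected even, some feasible $A\subseteq Z(\beta)$ has $|A\cap K|$ odd. Let $J$ be a maximal feasible subset of $A\cap K$. Its size is even, so there is $j\in(A\cap K)\setminus J$. By the exchange axiom, $J\cup\{j,a\}$ is feasible for some $a\in A\setminus J$. Maximality forces $a\notin K$, so $a\in N(K)\cap Z(\beta)$.

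(2) The first claim holds because $\delta_0(c\pm\be_i)=0$ and every other $\delta_\beta$ increases by at most one. For the second, let $\beta\in\cU$. If $\beta|_K\ne0$, then $\delta_\beta(c)<0$ by Lemma~\ref{lem:res}, so $\delta_\beta(c+\be_a)\le0$. If $\beta|_K=0$, then every block of $\beta$ contains $K$ or is disjoint from it. Hence $\delta_\beta(c+\be_a)=\delta_\beta(\be_J+\be_a)\le0$, where $J\subseteq K$ has odd size and $J\cup\{a\}\in\D$.
\end{proof}

\subsection{The decomposition}

A \emph{type} is a pair $\tau=(\alpha,\cK)$ consisting of a sign vector $\alpha$ and a set $\cK$ of blocks of $\alpha$. Put $R=Z(\alpha)\setminus\bigcup\cK$. Write $\D_K$ and $\D_R$ for the summands of $F_\alpha$ on $K\in\cK$ and on $R$. For $\beta\le\alpha$, let $\ell(\beta)$ be the number of members of $\cK$ that are not blocks of $\beta$.

\begin{defn}
For $B\in F_\alpha$, let $M_{\tau,B}$ be the set of $b\in\ZZ^n$ satisfying the following conditions.
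\begin{enumerate}[label=(T\arabic*)]
\item We have $b|_K\in\Cr_{B\cap K}(\D_K)$ for all $K\in\cK$.
\item We have $b|_R\in\hG_{B\cap R}(\D_R)$.
\item For every $\beta\le\alpha$ in $\cU_B$, we have $\beta\cdot b\ge0$, and $(\alpha-\beta)\cdot b<\ell(\beta)$ unless $\beta=\alpha$.
\end{enumerate}
For $B\notin F_\alpha$, put $M_{\tau,B}=\emptyset$.
\end{defn}

Condition (T3) involves only the restrictions of $b$ and $B$ to $\supp\alpha$. So for $B\in F_\alpha$ we have
\begin{equation}\label{eq:product}
M_{\tau,B}=H_{\tau,B\cap\supp\alpha}\times\prod_{K\in\cK}\Cr_{B\cap K}(\D_K)\times\hG_{B\cap R}(\D_R),
\end{equation}
where the first factor is the subset of $\ZZ^{\supp\alpha}$ defined by (T3). If $\cK=\emptyset$ and $\alpha\ne0$, the conditions for $\beta=0$ and $\beta=\alpha$ are contradictory. Thus the only nonempty set with $\cK=\emptyset$ is $M_{(0,\emptyset),B}=\hG_B$.

\begin{prop}\label{prop:GE}
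For $B\in\D$, the set $C_B$ is the disjoint union of the sets $M_{\tau,B}$. If $b\in M_{\tau,B}$, then $\df_B(b)=|\cK|-\alpha\cdot b$, and for $\epsilon=\pm1$,
\begin{equation}\label{eq:descent}
\df_B(b+\epsilon\be_i)<\df_B(b)\iff\alpha_i=\epsilon\ \text{ or }\ i\in{\textstyle\bigcup}\cK.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: every $b\in C$ has a type.} Call $\alpha\in\cU$ a \emph{barrier} if $\delta_\alpha(b)=\df(b)$, and let $\cK$ be its set of odd blocks. By Lemma~\ref{lem:res}(2),
\[
\delta_{\alpha+\beta}(b)-\delta_\alpha(b)=\begin{cases}\delta^{\D|R}_\beta(b|_R)&\text{if }\beta\in\cU(\D|R),\\ \delta^{\D|K}_\beta(b|_K)-1&\text{if }\beta\in\cU(\D|K)\text{ with }K\in\cK.\end{cases}
\]
So every barrier satisfies (T2). By \eqref{eq:parity}, a barrier of maximal support also satisfies (T1). For a barrier $\alpha$ and any $\beta\le\alpha$ in $\cU$,
\begin{equation}\label{eq:weak}
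|\cK|-\ell(\beta)-\beta\cdot b\le\delta_\beta(b)\le\delta_\alpha(b)=|\cK|-\alpha\cdot b,
\end{equation}
and hence $(\alpha-\beta)\cdot b\le\ell(\beta)$. If equality holds, then $\beta$ is a barrier whose odd blocks all lie in $\cK$. Therefore a barrier that is minimal among those satisfying (T1) also satisfies (T3).

\smallskip
\emph{Step 2: assignments.} Suppose that $b$ satisfies (T1) and (T2) and is nonnegative on $\supp\alpha$. Then $\cK$ is the set of odd blocks of $\alpha$. Form a bipartite graph between $\alpha^+$ and $\alpha^-\sqcup\cK$ by joining $a$ to $w$ if $\{a,w\}\in\D$, and $a$ to $K$ if $a\in N(K)$. Give $w\in\alpha^-$ capacity $b_w$, and give $K\in\cK$ capacity $1$. An \emph{assignment} is a weighting $f$ of the edges by nonnegative integers that has total $b_a$ at each $a\in\alpha^+$ and respects the capacities. It gives an expression
\begin{equation}\label{eq:assign}
b=\Big[b|_R+\sum f(aw)(\be_a+\be_w)+\sum_{f(aK)=1}(b|_K+\be_a)\Big]+\sum_{w\in\alpha^-}r_w\be_w+\sum_{K\text{ unused}}b|_K,
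\end{equation}
where $r_w$ is the unused capacity at $w$. The bracket lies in $\hG$ by Lemmas~\ref{lem:res} and~\ref{lem:nbr}. The total unused capacity is $|\cK|-\alpha\cdot b=\delta_\alpha(b)$. So, if an assignment exists, subadditivity gives $\df(b)\le\delta_\alpha(b)$, and equality holds.

For $V\subseteq\alpha^+$, obtain $\beta$ from $\alpha$ by changing to $0$ the entries in $V$ and in the neighbors of $V$ in $\alpha^-$. Then $\beta\in\cU$, and Lemma~\ref{lem:nbr}(1) gives
\begin{equation}\label{eq:hall}
\ell(\beta)-(\alpha-\beta)\cdot b=(\text{total capacity of the neighbors of }V)-b(V).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Let $b\in M_\tau$. Applying (T3) to $\be_a$ and to $\alpha+\be_w$ gives $b_a\ge0$ for $a\in\alpha^+$ and $b_w\ge1$ for $w\in\alpha^-$. By (T3), the quantity \eqref{eq:hall} is positive for all nonempty $V$. By Hall's theorem an assignment exists, and one still exists after raising one $b_a$ by $1$ or lowering one capacity by $1$. The first fact gives $\df(b)=\delta_\alpha(b)$. The second shows that $\df$ drops when we add $\be_a$ or subtract $\be_w$. It also lets us leave any given $K\in\cK$ unused. Since $b|_K\pm\be_i\in\hG$ for $i\in K$, the expression \eqref{eq:assign} then shows that $\df(b\pm\be_i)<\df(b)$.

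In the remaining cases of \eqref{eq:descent} we have $\delta_\alpha(b+\epsilon\be_i)\ge\delta_\alpha(b)$, so $\df$ does not drop. This proves \eqref{eq:descent}. It follows that $b$ determines $\tau$, so the sets $M_\tau$ are disjoint.

It remains to show that $b\in C$. Let $W\subseteq\alpha^-$ have neighborhood $V\subseteq\alpha^+$. Then $\be_V-\be_W\in\cU$, so $b(W)\le b(V)$ by (T3). Hall's theorem gives a weighting that fills the capacities on $\alpha^-$ and has total at most $b_a$ at each $a$. Enlarge it to an assignment along augmenting paths, which never lower the total at a vertex. Now every $r_w$ is $0$, and all other terms of \eqref{eq:assign} lie in $C$.
\end{proof}

\subsection{Saturation}

For even delta-matroids, the next statement is Tutte's theorem on perfect $b$-matchings. We include a proof that covers the other cases too.

\begin{prop}\label{prop:sat}
Under each hypothesis of Theorem~\ref{thm:A}, the delta-matroid $\D$ is saturated.
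\end{prop}

\begin{proof}
First let $\D$ be strong or realizable, and twist so that $B=\emptyset$. We claim that
\begin{equation}\label{eq:M}
\text{every feasible set is a disjoint union of feasible sets of size at most two.}
\end{equation}
If $\D$ is strong, this follows by repeatedly exchanging with $\emptyset$. If $L$ realizes $\D$, then $\kk[\Gamma]$ is the coordinate ring of $\overline{T\cdot L}\cap U_\emptyset$ \cite[proof of Proposition 2.3]{ELS}. It is therefore generated in degrees belonging to $\mathcal T_\emptyset$, which gives \eqref{eq:M}.

Property \eqref{eq:M} passes to restrictions. Assuming it, we show that every nonzero $b\in\hG$ lies in $\Gamma$, by induction on $n$ and then on $b([n])$. Note that $b\ge0$.

Suppose that $b$ has a nonzero barrier, and choose a barrier $\alpha$ of maximal support. It satisfies (T1) and (T2) by Step~1 above. By \eqref{eq:weak} and \eqref{eq:hall} an assignment exists. It uses all the capacity because $\delta_\alpha(b)=0$, so $b$ equals the bracket in \eqref{eq:assign}. By induction, $b|_R\in\Gamma$. If $a\in N(K)$, then \eqref{eq:M} and the evenness of $\D|K$ give $j\in K$ with $\{j,a\}\in\D$. By Lemma~\ref{lem:nbr} and induction,
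\[
b|_K+\be_a=(b|_K-\be_j)+(\be_j+\be_a)\in\Gamma.
\]
Hence $b\in\Gamma$.

Now suppose that $\delta_\alpha(b)<0$ for all nonzero $\alpha\in\cU$. If some $\{i\}$ is feasible, then $i$ lies in no block of $0$, so $b-\be_i\in\hG$. Otherwise $\D$ is even by \eqref{eq:M}, and \eqref{eq:parity} gives $\delta_\alpha(b)\le-2$ for all nonzero $\alpha\in\cU$. Since $C\ne\{0\}$, some pair $\{i,j\}$ is feasible, and then $b-\be_i-\be_j\in\hG$. In both cases induction applies.

Finally, let $\Lambda$ be the lattice generated by the edge vectors of $P(\D)$. The third hypothesis says that $\Gamma_B=C_B\cap\Lambda$, so it suffices to show that $\hG_B\subseteq\Lambda$. Let $K$ be a component of the graph attached to $\alpha=0$. The quotient of $\ZZ^K$ by edge vectors along a spanning tree is $\ZZ$, and each $\be_i$ maps to $\pm1$. The image of $\Lambda\cap\ZZ^K$ is $\ZZ$ if $K$ is not a block, and is $2\ZZ$ or $0$ if it is. So $\Lambda$ consists of the integer vectors in its real span that have no odd block. Every element of $\hG_B$ is such a vector.
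\end{proof}

\section{The Euler characteristic computation}\label{sec:4}

We first treat the cones $C_B$, and then show that the pieces with $\cK\ne\emptyset$ contribute nothing. Let $X=X_{B_n}$ be the smooth projective toric variety of the type B Coxeter fan. A realization $L$ gives an equivariant map $\varphi\colon X\to\overline{T\cdot L}$ extending $t\mapsto t\cdot L$ \cite[\S2.2]{ELS}.

\begin{prop}\label{prop:flip}
For every $\D$, we have $\Phi(C)=\sum_Sv^{d_\D(S)}T^{\be_S}$. If $L$ realizes $\D$, then $\varphi^*\wI$ has no higher cohomology, and its space of sections has character $\sum_{d_\D(S)=p}T^{\be_S}$.
\end{prop}

\begin{proof}
For a maximal cone $\sigma$ of the fan, let $m_1,\dots,m_n$ be the degrees of the coordinates on its chart, and let $B_\sigma$ be the feasible set minimizing the vectors in $\sigma$. By Brion's formula, as in \cite[Proposition 2.9]{ELS},
\[
\Phi(C)=\sum_\sigma\lambda_{B_\sigma}\prod_j\frac1{1-T^{m_j}}.
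\]
This is a Laurent polynomial by \eqref{eq:loc}. Given a generic $\xi\in\mathbb Q^n$, expand $(1-T^m)^{-1}$ as $\sum_{k\ge0}T^{km}$ if $\xi\cdot m>0$, and as $-\sum_{k\ge1}T^{-km}$ otherwise. Call the monomials arising from $\sigma$ its \emph{$\xi$-terms}. They have sign $(-1)^{c_\sigma}$, where $c_\sigma=\#\{j:\xi\cdot m_j<0\}$.

In the realizable case these terms also bound the cohomology, by the Cousin complex argument of \cite{Kem}. Indeed, $X$ is filtered by the Bia{\l}ynicki-Birula cells of $\xi$. The cell of $\sigma$ is the subspace of its chart where the $x^{m_j}$ with $\xi\cdot m_j<0$ vanish. The local cohomology of $\varphi^*\wI$ along this cell is concentrated in cohomological degree $c_\sigma$, and it has a basis indexed by the $\xi$-terms of $\sigma$ in which $v$ has exponent $p$.

If $\xi$ is close to $\be_i$, the degree of every $\xi$-term has $i$-th coordinate at least $0$. If $\xi$ is close to $-\be_i$, that coordinate is at most $1$. So only the degrees $\be_S$ occur in $\Phi(C)$ or in the cohomology.

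Fix $S$. Choose $\sigma$ containing $\be_{[n]}-2\be_S$, and take $\xi$ in its interior. Then $\be_S$ is the unique minimum of $\xi$ on $[0,1]^n$, and $\sigma$ is the only cone with $c_\sigma=0$. Hence exactly one $\xi$-term has degree $\be_S$, namely the term $v^{|S\sd B_\sigma|}T^{\be_S}$ of $\sigma$. Finally, $B_\sigma$ minimizes $(\be_{[n]}-2\be_S)\cdot\be_B=|S\sd B|-|S|$, so $|S\sd B_\sigma|=d_\D(S)$.
\end{proof}

\begin{prop}\label{prop:zero}
If $\tau=(\alpha,\cK)$ with $\cK\ne\emptyset$, then $\Phi(M_\tau)=0$.
\end{prop}

\begin{proof}
We use induction on $n$. The face $F_\alpha$ is a direct sum and $\lambda_B$ is a product over the ground set. So \eqref{eq:product} writes $\Phi(M_\tau)$ as a product with a factor $\Phi(\Cr(\D_K))$ for each $K\in\cK$. As $\Cr(\D_K)$ is the piece of type $(0,\{K\})$ for $\D_K$, this factor vanishes by induction unless $K=[n]$.

It remains to treat $M_\tau=\Cr(\D)$ for a connected even $\D$. By Proposition~\ref{prop:GE} and the cases already proved,
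\[
\Phi(C)=\Phi(\hG)+\Phi(\Cr(\D)).
\]
Let $\eta=(-1)^{|B|}$, which is independent of $B\in\D$. The substitution $(T_1,\dots,T_n,v)\mapsto(-T_1,\dots,-T_n,-v)$ multiplies each $\lambda_B$ by $\eta$. It multiplies $\Phi(C)$ by $\eta$, by Proposition~\ref{prop:flip} and the congruence $|S|+d_\D(S)\equiv|B|\pmod 2$. Vectors in $\hG_B$ have even sum and critical vectors have odd sum. So the substitution multiplies $\Phi(\hG)$ by $\eta$ and $\Phi(\Cr(\D))$ by $-\eta$. Hence $\Phi(\Cr(\D))=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:C}]
Propositions~\ref{prop:GE} and~\ref{prop:zero} give $\Phi(\hG)=\Phi(C)$. The equivariant formula in Theorem~\ref{thm:C} follows from \eqref{eq:loc} and Propositions~\ref{prop:class} and~\ref{prop:flip}.

Let $\cQ=\cO^{\oplus2n+1}/\cI$. By \cite[Proposition 4.1]{ELS}, every $\varepsilon\in K(\OGr)$ satisfies
\[
\pi_{1*}\pi_n^*\varepsilon=\sum_p\chi\big(\varepsilon\cdot[{\textstyle\bigwedge^p}\cQ^\vee]\big)(u-1)^p.
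\]
By \cite[proof of Proposition 3.7]{ELS}, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\cI\to\cQ^\vee\to\cO\to0.
\end{equation}
Thus $\sum_p[\bigwedge^p\cQ^\vee]v^p=(1+v)\sum_p[\bigwedge^p\cI]v^p$. Setting all $T_i=1$ and $v=u-1$ in the equivariant formula gives the push-pull formula for $\widehat o(\D)$. Proposition~\ref{prop:sat} gives the last assertion of Theorem~\ref{thm:C}, and with it Theorem~\ref{thm:A}.
\end{proof}

\section{Cohomology of orbit closures}\label{sec:5}

We now carry out the same argument with sheaves. Let $L$ realize $\D$, and let $Y=\overline{T\cdot L}$. The charts of $Y$ are $Y_B=\operatorname{Spec}\kk[\Gamma_B]$ for $B\in\D$, and $\Gamma_B=\hG_B$ by Proposition~\ref{prop:sat}. If $F$ is the smallest face containing $A$ and $B$, then $Y_A\cap Y_B$ is obtained from $Y_B$ by inverting $x^{a_F}$.

Put $\widetilde\cO=\varphi_*\cO_X$. The open set $\varphi^{-1}(Y_B)$ is the toric variety of a fan whose support is the normal cone at $B$, which is convex. Hence $\widetilde\cO(Y_B)=\kk[C_B]$, and $R^i\varphi_*\cO_X=0$ for $i>0$ by Demazure vanishing \cite[Theorem 9.2.3]{CLS}. By the projection formula, Proposition~\ref{prop:flip} computes the cohomology of $\widetilde\cO\otimes\wI$.

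\begin{lem}\label{lem:filt}
The sheaf $\widetilde\cO/\cO_Y$ has a finite equivariant filtration whose subquotients are sheaves $\cG_{\tau,j}$, for types $\tau=(\alpha,\cK)$ with $\cK\ne\emptyset$ and integers $j$, each occurring at most once. The module $\cG_{\tau,j}(Y_B)$ has basis
\[
\{x^b:b\in M_{\tau,B},\ \alpha\cdot b=j\},
\]
and $x^s$ sends $x^b$ to $x^{b+s}$ if this is a basis element, and to zero otherwise.
\end{lem}

\begin{proof}
Let $E_B(b)$ be the set of $e\in\{\pm\be_1,\dots,\pm\be_n\}$ with $\df_B(b+e)<\df_B(b)$, and put
\[
\rho_B(b)=(2n+1)\df_B(b)-|E_B(b)|.
\]
This function is nonnegative and bounded on $C_B$, and it vanishes exactly on $\hG_B$. For $s\in\Gamma_B$ we have $\df_B(b+s)\le\df_B(b)$, and if equality holds then $E_B(b+s)\supseteq E_B(b)$. Hence $\rho_B(b+s)\le\rho_B(b)$, with equality only when both $\df_B$ and $E_B$ are unchanged. By Proposition~\ref{prop:GE}, knowing these two data for $b\in C_B$ is the same as knowing $\tau$ and $j=\alpha\cdot b$.

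So the sets $\{\rho_B\le r\}$ span submodules that filter $\kk[C_B]$, and each subquotient is a direct sum of the modules in the statement. By Lemma~\ref{lem:basic}, the values of $\df_B$ and $E_B$ at $b+Na_F$, for $N\gg0$, depend only on $b$ and $F$. Thus the filtrations and the direct sum decompositions agree on overlaps.
\end{proof}

Call a sheaf $\cG$ on $Y$ \emph{negligible} if $H^i(Y,\cG\otimes\wI)=0$ for all $i$ and $p$.

\begin{prop}\label{prop:negl}
Each $\cG_{\tau,j}$ with $\cK\ne\emptyset$ is negligible.
\end{prop}

\begin{proof}
We use induction on $n$. Suppose first that $\tau\ne(0,\{[n]\})$, and choose $K\in\cK$, so that $K\neq[n]$. The sheaf $\cG_{\tau,j}$ vanishes on $Y_B$ for $B\notin F_\alpha$, and it is killed by every $x^s$ with $\alpha\cdot s>0$. So it is a sheaf on the orbit closure $Y_\alpha\subseteq Y$ corresponding to the face $F_\alpha$.

Embed the group scheme $\mu_2$ in $T$ diagonally in the coordinates in $K$. It acts trivially on $Y_\alpha$, because $K$ is a block. Hence a point of the open orbit of $Y_\alpha$ splits into weight spaces as $L_K\oplus L'$, where $L_K$ lies in the $2|K|$ coordinates attached to $K$ and realizes $\D_K$. Let $Y_K$ and $Y'$ be the orbit closures of $L_K$ and $L'$. Then $Y_\alpha=Y_K\times Y'$. On this product, $\cI$ is the direct sum of the tautological bundles of the factors, and $\cO(1)$ is the external product of their bundles $\cO(1)$.

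Let $\cG_K$ be the subsheaf of $\widetilde\cO$ on $Y_K$ spanned by the critical vectors. It is the piece of type $(0,\{K\})$ for $L_K$, so it is negligible by induction. Let $V$ be one of the charts of $Y'$. By \eqref{eq:product}, the restriction of $\cG_{\tau,j}$ to $Y_K\times V$ is the external product of $\cG_K$ with a sheaf on $V$. By the K\"unneth formula, $\cG_{\tau,j}\otimes\wI$ has no cohomology on $Y_K\times V$. Its derived pushforward to $Y'$ is therefore zero, so $\cG_{\tau,j}$ is negligible.

Now let $\tau=(0,\{[n]\})$, so that $\D$ is connected even and $j=0$. The parity of $b([n])$ splits $\widetilde\cO$ and its filtration into even and odd parts, and $\cO_Y$ lies in the even part. Every degree $m$ in the cohomology of $\widetilde\cO_{\mathrm{odd}}\otimes\wI$ satisfies $m([n])\equiv|B|+p+1\pmod 2$ for $B\in\D$. By Proposition~\ref{prop:flip}, every degree in the cohomology of $\widetilde\cO\otimes\wI$ satisfies $m([n])\equiv|B|+p$. So $\widetilde\cO_{\mathrm{odd}}$ is negligible. One subquotient of its filtration is $\cG_{\tau,0}$, and the others are summands of sheaves already shown to be negligible. The long exact sequences show that $\cG_{\tau,0}$ is negligible too.
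\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:filt} and Proposition~\ref{prop:negl}, the sheaf $\widetilde\cO/\cO_Y$ is negligible. Hence $H^i(Y,\wI)=H^i(X,\varphi^*\wI)$, and the first assertion follows from Proposition~\ref{prop:flip}.

By \eqref{eq:ses}, the bundle $\bigwedge^p\cQ^\vee(1)$ is an extension of $\bigwedge^{p-1}\cI(1)$ by $\wI$. So it has no higher cohomology on $Y$, and the numbers $h_p=\dim H^0(Y,\bigwedge^p\cQ^\vee(1))$ have generating function $(1+v)\Int_\D(v)$.

We finish with the Kempf--Lascoux--Weyman method \cite[Chapter 5]{Wey}. The subbundle $\PP(\cI|_Y)\subseteq Y\times\PP^{2n}$ is the zero scheme of a regular section of $\cQ\boxtimes\cO(1)$. Its Koszul complex resolves $\pi_n^*\cO_Y(1)$ by the bundles $\bigwedge^p\cQ^\vee(1)\boxtimes\cO(-p)$, which have no higher direct images on $\PP^{2n}$. So $R\pi_{1*}\pi_n^*\cO_Y(1)$ is represented by a complex with $\cO(-p)^{\oplus h_p}$ in degree $-p$. This complex has no terms in positive degrees. It has no cohomology in negative degrees, being the derived pushforward of a sheaf. Both remaining assertions follow.
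\end{proof}

\section{Sharpness and a question}\label{sec:6}

We start with an illustration of the decomposition.

\begin{eg}
The non-normal orbit closure in \cite[Example 5.4]{ELS} has $\Gamma_\emptyset$ generated by the edges $12,13,23,34,45,56,57,67$ of a graph. The vector $b=(1,1,1,0,1,1,1)$ lies in $C_\emptyset$ and in the lattice generated by $\Gamma_\emptyset$, but not in $\Gamma_\emptyset$. Its type is $(\be_4,\{123,567\})$, and its restriction to each triangle is critical. Proposition~\ref{prop:zero} explains why such vectors do not affect \eqref{star}, as was observed there by computer.
\end{eg}

For distinct elements $i$ and $j$, which may be new, \emph{adding the edge $ij$} to $\D$ gives
\[
\D+ij=\D\cup\{A\cup\{i,j\}:A\in\D,\ i,j\notin A\}.
\]
This is a delta-matroid, because jump systems are closed under sums and under intersection with boxes \cite{BC}.

\begin{prop}\label{prop:sharp}
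The strong delta-matroids form the largest class of delta-matroids satisfying \eqref{star} that is closed under relabeling, twisting, restriction, and adding an edge.
\end{prop}

\begin{proof}
We use two characterizations from \cite[Theorem A]{CDFS}. First, $\D$ is strong if and only if adjoining a new element to each feasible set of odd size gives a delta-matroid. This construction commutes with adding an edge. So the strong delta-matroids are closed under all four operations, and they satisfy \eqref{star} by Theorem~\ref{thm:A}.

Second, call a pair $A,B\in\D$ \emph{peerless} if no other pair of feasible sets is antipodal in the face of the cube spanned by $A$ and $B$. A delta-matroid is strong if and only if it has no peerless pair with $|A\sd B|\in\{3,4\}$. (The further condition in \cite{CDFS} on isolated pairs follows from the exchange axiom.)

Let $\D$ not be strong. We claim that it has a peerless pair at distance $3$. If not, then after twisting and restricting, the pair $(\emptyset,1234)$ is peerless in a delta-matroid on $[4]$ with no peerless pair at distance $3$. If no singleton is feasible, then no triple is, so this delta-matroid is even and hence strong, a contradiction. So we may assume that $1$ is feasible. Since $(1,1234)$ is not peerless, we may assume that $12$ and $134$ are feasible. Then $34$ is not, and since $(\emptyset,134)$ is not peerless, we may assume that $3$ and $14$ are feasible. Now $234$, $34$, and $23$ are all infeasible, so $(3,1234)$ is peerless. This contradiction proves the claim.

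Twist and restrict so that $(\emptyset,123)$ is peerless in a delta-matroid on $[3]$. If no singleton is feasible, exchanging from $123$ shows that all three pairs are. If $1$ is feasible, exchanging the element $1$ from $123$ gives a second feasible singleton, and exchanging from $\emptyset$ then gives the third. So, up to a twist, we obtain $\{\emptyset,12,13,23,123\}$.

Adding the edges $14$, $24$, and $34$ yields the even subsets of $[4]$ together with $123$. Twisting by $123$ yields $\emptyset$ together with the odd subsets of $[4]$. This is the delta-matroid of \cite[Example 5.2]{ELS}, for which \eqref{star} fails.
\end{proof}

Some delta-matroids that are not strong are saturated, such as $\{\emptyset,12,13,23,123\}$, whose polytope is very ample. For an arbitrary $\D$, Theorem~\ref{thm:C} shows that \eqref{star} holds if and only if the Laurent polynomial $\Phi(\hG\setminus\Gamma)$ vanishes at $T_1=\dots=T_n=1$. We have not been able to rule out such vanishing when $\hG\ne\Gamma$, so the following remains open.

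\begin{question}\label{q}
Is every delta-matroid that satisfies \eqref{star} saturated? Is this true if all of its minors also satisfy \eqref{star}?
\end{question}

\end{document}
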